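\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\def\calB{{\cal B}}
\def\calM{{\cal M}}
\def\timp{\mathbin{\tilde{\Rightarrow}}}
\def\tfa{\tilde{\forall}}
\def\lra{\longrightarrow}
\def\den#1{\llbracket #1 \rrbracket}
\def\prl{\rightrightarrows}

\begin{document}
\title{Finite truth values algebras\\ and loops in proof reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We call a theory in deduction modulo {\em finitely super-consistent} when
it has a model in every finite full, ordered and complete truth values
algebra. We prove that induction on strong normalization is valid, for all
finite-state properties, on the proofs of such a theory. Hence these proofs
have no cycle, and provide no fixed point combinator, for weak reduction.
For simple type theory and System $F_\omega$, this is provable in primitive
recursive arithmetic, although normalization is not provable in
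higher-order arithmetic. We also prove that finite algebras do not suffice
for normalization itself.
\end{abstract}

\section{Introduction}

The normalization theorem for simple type theory implies the consistency of
higher-order arithmetic \cite{Girard}, so it has no elementary proof. The
usual failures of normalization, on the other hand, are very simple. With
the rule $P \lra (P \Rightarrow Q)$, a proof reduces to itself. So do
variants of Girard's paradox, once type annotations are erased
\cite{BartheCoquand,Coquand}. This raises a question: is the whole strength
of the normalization theorem needed to exclude such loops?

The method of Tait \cite{Tait} and Girard was extended to deduction modulo
by Dowek and Werner \cite{DowekWerner}. Dowek \cite{Dowek} then split it in
two steps. One first shows that the theory is {\em super-consistent}, that
is, has a model in every full, ordered and complete truth values algebra.
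One then applies this to the algebra of reducibility candidates. Other
algebras give other consequences, as shown by Dowek and Hermant
\cite{DowekHermant} for cut elimination.

Here we ask what the {\em finite} algebras give. The strongly normalizing
terms form the least set closed under three rules \cite{RaamsdonkSeveri}.
We associate an algebra with every set closed under these rules, and this
algebra is finite when the set is recognized with finitely many states.
Thus, if a theory has models in all finite algebras, its proofs belong to
all such sets. We then show that every cycle of weak reduction, and every
weak conversion between terms $\pi$ and $\alpha\,\pi$, yields a set of this
kind that omits the term concerned. As simple type theory has finite models
over finite algebras, the resulting argument is finitistic. As far as we
know, the absence of all such loops was previously obtained only as a
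corollary of normalization. Some particular terms, such as Curry's fixed
point combinator, can be excluded by a direct analysis of types
\cite{GeuversVerkoelen}.

Several ingredients are borrowed. Defining truth values by orthogonality to
an arbitrary set of terms is Krivine's idea \cite{Krivine}. Finite automata
were used as certificates of non-termination by Endrullis and Zantema
\cite{EndrullisZantema}. A finite model over $\{0,1\}$ is the basis of
Gentzen's finitistic consistency proof for type theory without infinity
\cite{Gentzen}, and the model over an arbitrary algebra is that of
\cite{Dowek}.

Our results have two limits. They concern weak reduction, that is, the
reduction of combinatory logic, and we have no finitistic proof for cycles
of unrestricted $\beta$-reduction. They also do not answer the question of
\cite{Dowek} whether super-consistency is necessary for normalization.

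We first define finite super-consistency. We then build the algebras and
apply them to cycles and fixed points. Finally, we show that there is a
finitely super-consistent extension of simple type theory that does not
normalize.

\section{Finite super-consistency}

\subsection{Proofs and models}

A theory is given by axioms and by a congruence $\equiv$, defined by a
confluent rewrite system on a many-sorted language \cite{DowekWerner}. We
consider proofs that use the rules of $\Rightarrow$ and $\forall$. In
simple type theory, the other connectives are definable from these.
Proof-terms are pure $\lambda$-terms, as in \cite{Cousineau}, with
variables $\alpha, \beta, \ldots$ The rules are
$$\frac{\alpha : A \in \Gamma}{\Gamma \vdash \alpha : A} \qquad
\frac{\Gamma, \alpha : A \vdash \pi : B}
     {\Gamma \vdash \lambda\alpha\,\pi : A \Rightarrow B} \qquad
\frac{\Gamma \vdash \pi : A \Rightarrow B \quad \Gamma \vdash \rho : A}
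     {\Gamma \vdash \pi\,\rho : B}$$
$$\frac{\Gamma \vdash \pi : A}{\Gamma \vdash \pi : \forall x\,A}\
  x \notin FV(\Gamma) \qquad
\frac{\Gamma \vdash \pi : \forall x\,A}{\Gamma \vdash \pi : (t/x)A} \qquad
\frac{\Gamma \vdash \pi : A}{\Gamma \vdash \pi : B}\ A \equiv B$$
A {\em proof} is a $\lambda$-term that is typable in some context. Since
the context is arbitrary, axioms play no special role, and every subterm of
a proof is a proof.

We use the definitions of \cite{Dowek}. A {\em full truth values algebra}
$\calB$ has an operation for each connective, operations $\tfa$ and
$\tilde{\exists}$ from $\wp(\calB)$ to $\calB$, and a set of positive
values closed under the intuitionistic rules. This last condition is
automatic if all values are positive. The algebra is {\em ordered and
complete} if it carries a complete lattice order $\sqsubseteq$ such that
$\tilde{\top}$ is maximal, the positive values are upward closed, and the
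operations are monotone, except $\timp$, which is antitone in its first
argument. For the quantifiers we read monotonicity pointwise: if $a_i
\sqsubseteq b_i$ for all $i$, then $\tfa\{a_i\}_i \sqsubseteq
\tfa\{b_i\}_i$. This is the reading under which the algebra of reducibility
candidates is ordered.

A {\em $\calB$-valued model} has a non-empty domain for each sort and
interprets predicate symbols by functions into $\calB$. Connectives denote
the corresponding operations, and $\den{\forall x\,A}_\phi$ is $\tfa$
applied to the set of the values $\den{A}_{\phi + \langle x,e \rangle}$.
Axioms must have positive values. Congruent terms, and congruent formulae,
must have the same denotation.

\subsection{Definition and examples}

\begin{definition}[Finitely super-consistent]
A theory is {\em finitely super-consistent} if it has a $\calB$-valued
model for every finite full, ordered and complete truth values algebra
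$\calB$.
\end{definition}

Simple type theory has the sorts $\iota$, $o$ and $T \to U$, the
combinators $S$ and $K$, constants for the connectives and quantifiers, and
a predicate $\varepsilon$ on $o$. Besides the rules of $S$ and $K$, it has
rules such as
$$\varepsilon(\dot{\Rightarrow}\,x\,y) \lra
  \varepsilon(x) \Rightarrow \varepsilon(y) \qquad\qquad
  \varepsilon(\dot{\forall}_T\,x) \lra \forall y\ \varepsilon(x\,y)$$

\begin{proposition}\label{stt}
For every finite full algebra $\calB$, simple type theory has a
$\calB$-valued model whose domains are all finite.
\end{proposition}

\begin{proof}
Take the model of \cite{Dowek}: $\calM_\iota$ is a singleton, $\calM_o =
\calB$, and $\calM_{T \to U}$ is the set of all functions from $\calM_T$ to
$\calM_U$. The predicate $\varepsilon$ is the identity, the combinators and
connectives have their evident meaning, and the quantifiers map a function
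to the value of $\tfa$, or $\tilde{\exists}$, on its range. \qed
\end{proof}

\noindent{\em Remark.} This model is extensional. Thus it also validates
the presentation of simple type theory with $\lambda$-abstraction in place
of combinators, whose proofs are the terms typable in System $F_\omega$.
Sections \ref{algebra} and \ref{loops} apply to both presentations.

\begin{example}
Add a sort of clocks, a function symbol $s$ on it and, for each $T$, a
function symbol $L_T$ from clocks to the sort $(T \to T) \to T$, with the
rule
$$L_T(n)\,f \lra f\,(L_T(s(n))\,f)$$
This gives a looping combinator \cite{CoquandHerbelin} at the level of
terms and propositions. The theory is finitely super-consistent. Indeed,
interpret clocks by $\mathbb N$ and $s$ by the successor. A function $f$ on
the finite set $\calM_T$ has a periodic point $a$, of period $p$ say, and
we take $\hat{L}_T(n)(f) = f^{n(p-1)}(a)$.
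\end{example}

\subsection{Logical complexity}

Super-consistency quantifies over a proper class of algebras. Its finite
version is a $\Pi^0_1$ property.

\begin{proposition}\label{pi1}
For an effectively presented theory, the failure of finite
super-consistency is semi-decidable.
\end{proposition}

\begin{proof}
Fix a finite algebra $\calB$. Keep the sorts and function symbols, and
replace each predicate symbol $P$ with predicate symbols $P_b$, for $b \in
\calB$. We define a classical first-order formula $[A]_b$ expressing that
$A$ has value $b$. For an atom, it is obtained by replacing $P$ with $P_b$.
Then
$$[A \Rightarrow B]_b = \bigvee_{c \,\timp\, d = b} ([A]_c \wedge [B]_d)
\qquad
[\forall x\,A]_b = \bigvee_{\tfa X = b}
 \Big( \bigwedge_{c \in X} \exists x\,[A]_c \ \wedge\
       \forall x \bigvee_{c \in X} [A]_c \Big)$$
and similarly for the other symbols. Consider the first-order theory with
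equality stating that exactly one $P_b$ holds of each tuple, that $l = r$
for each rule on terms, that $[l]_b \Leftrightarrow [r]_b$ for each rule on
formulae, and that each axiom has a positive value. Its models are the
$\calB$-valued models. By the completeness theorem, there is none if and
only if this theory is inconsistent. Finally, the finite algebras can be
enumerated. \qed
\end{proof}

\section{The algebra of an inductive set}\label{algebra}

\subsection{Inductive sets}

\begin{definition}[Inductive]
A set $G$ of $\lambda$-terms is {\em inductive} if, for all $k \geq 0$,
\begin{enumerate}
\item if $\pi_1, \ldots, \pi_k \in G$, then
  $\alpha\,\pi_1 \ldots \pi_k \in G$,
\item if $(\beta/\alpha)\pi \in G$ for all variables $\beta$, then
  $\lambda\alpha\,\pi \in G$,
\item if $\rho \in G$ and $((\rho/\alpha)\pi)\,\pi_1 \ldots \pi_k \in G$,
  then $(\lambda\alpha\,\pi)\,\rho\,\pi_1 \ldots \pi_k \in G$.
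\end{enumerate}
\end{definition}

The least inductive set is that of strongly normalizing terms
\cite{RaamsdonkSeveri}. So a term strongly normalizes if and only if it
belongs to all inductive sets.

\begin{definition}[Finite-state]
A set of $\lambda$-terms is {\em finite-state} if it is a union of classes
of an equivalence relation $\sim$ that has finitely many classes and is
such that $\pi \sim \pi'$ and $\rho \sim \rho'$ imply $\pi\,\rho \sim
\pi'\,\rho'$.
\end{definition}

No condition is imposed on the class of an abstraction.

\subsection{The algebra}

Let $G$ be inductive. A {\em stack} is a finite sequence $s = \pi_1,
\ldots, \pi_k$ of elements of $G$, and $\pi\,s$ stands for $\pi\,\pi_1
\ldots \pi_k$. For a set $\Sigma$ of stacks, let
$$\Sigma^\perp = \{\pi \mid \pi\,s \in G \mbox{ for all } s \in \Sigma\}$$

\begin{definition}[The algebra $\calB_G$]
The truth values are the sets $\Sigma^\perp$ such that $\Sigma$ contains
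the empty stack. They are all positive, and they are ordered by inclusion.
We let
$$a \timp b = \{\pi \in G \mid \pi\,\rho \in b \mbox{ for all } \rho \in a\}
\qquad\qquad \tfa A = G \cap \bigcap A$$
All other operations are constant, with value $G$.
\end{definition}

\begin{proposition}\label{isalgebra}
$\calB_G$ is a full, ordered and complete truth values algebra. Each truth
value is included in $G$ and contains all variables. If $G$ is
finite-state, then $\calB_G$ is finite.
\end{proposition}

\begin{proof}
Truth values are included in $G$ because of the empty stack, and $G$ is one
of them. They contain the variables by condition 1. They are closed under
$\tfa$, by taking unions of sets of stacks, so the order is complete. If $b
= \Sigma^\perp$, then $a \timp b$ is the orthogonal of the set formed with
the empty stack and the sequences $\rho, s$ for $\rho \in a$ and $s \in
\Sigma$. These are stacks, since $a \subseteq G$. The monotonicity
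conditions are immediate.

If $G$ is finite-state, then $\pi \sim \pi'$ implies $\pi\,s \sim \pi'\,s$.
So each truth value is a union of classes, and there are finitely many such
unions. \qed
\end{proof}

\subsection{Finite-state induction}

\begin{proposition}\label{adequacy}
Consider a $\calB_G$-valued model, an assignment $\phi$ and a derivation of
$\Gamma \vdash \pi : A$. Let $\sigma$ be a substitution such that
$\sigma\alpha \in \den{C}_\phi$ for each $\alpha : C$ in $\Gamma$. Then
$\sigma\pi \in \den{A}_\phi$.
\end{proposition}

\begin{proof}
By induction on the derivation. The axiom rule follows from the hypothesis
on $\sigma$, the elimination of $\Rightarrow$ from the definition of
$\timp$, and the conversion rule from the definition of a model. The rules
of $\forall$ follow from the fact that $\den{\forall x\,A}_\phi$ is the
intersection of the non-empty family of the $\den{A}_{\phi + \langle x,e
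\rangle}$, one of which is $\den{(t/x)A}_\phi$.

For the introduction of $\Rightarrow$, let $a$ and $b = \Sigma^\perp$ be
the values of the two formulae, and let $\lambda\alpha\,\pi'$ be the
substituted term. By induction hypothesis, $(\rho/\alpha)\pi' \in b$ for
all $\rho \in a$. Taking variables for $\rho$, we get $\lambda\alpha\,\pi'
\in G$ by condition 2. For $\rho \in a$ and $s \in \Sigma$, both $\rho$ and
$((\rho/\alpha)\pi')\,s$ are in $G$. So $(\lambda\alpha\,\pi')\,\rho\,s \in
G$ by condition 3. Hence $\lambda\alpha\,\pi' \in a \timp b$. \qed
\end{proof}

\begin{theorem}[Finite-state induction]\label{induction}
In a finitely super-consistent theory, every proof belongs to every
finite-state inductive set.
\end{theorem}

\begin{proof}
Let $G$ be such a set. By Proposition \ref{isalgebra}, the theory has a
$\calB_G$-valued model. Apply Proposition \ref{adequacy} to the identity
substitution. \qed
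\end{proof}

\section{Cycles and fixed points}\label{loops}

\subsection{Weak reduction}

\begin{definition}[Weak reduction]
An occurrence of a subterm is {\em free} if none of its free variables is
bound by its context. A {\em weak step} contracts a free occurrence of a
$\beta$-redex. {\em Weak conversion} is the equivalence relation generated
by weak steps.
\end{definition}

This is the counterpart in $\lambda$-calculus of the reduction of
combinatory logic \cite{CagmanHindley}. A weak step may take place under an
abstraction.

An abstraction can be written uniquely as $\kappa[\rho_1, \ldots, \rho_n]$,
where the $\rho_i$ are its maximal proper free subterms, from left to
right. We call $\kappa$ its {\em skeleton}. Replacing the $\rho_i$ with
other terms, without capture, does not change the skeleton. So
$\lambda$-terms can be seen as ground first-order terms, built from the
variables, application and the skeletons. The first-order subterms are
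exactly the free occurrences.

Every term has the form $\eta\,\pi_1 \ldots \pi_k$, where $\eta$ is a
variable or an abstraction $\kappa[\rho_1, \ldots, \rho_n]$. Its {\em
components} are the $\pi_j$ and the $\rho_i$. Its {\em shape} is formed
with $k$ and with the variable $\eta$ or the skeleton $\kappa$. Its {\em
prefixes} are the terms $\eta\,\pi_1 \ldots \pi_j$ for $0 \leq j \leq k$.
If $\eta$ is an abstraction and $k \geq 1$, then $\eta\,\pi_1$ is its {\em
head redex}. A free occurrence either is a prefix or lies in a component,
and the only prefix that can be a redex is the head redex.

\subsection{Finitely generated conversion}

A cycle or a conversion contracts finitely many redexes. So we fix a finite
set $E$ of redexes. Let $\approx$ be the first-order congruence generated
by the ground equations between the elements of $E$ and their contracta.

\begin{definition}[Active]
A redex is {\em active} if it is related by $\approx$ to its contractum. We
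write $\pi \rhd \pi'$ for the contraction of an active head redex. We write
$\pi \prl \pi'$ for the simultaneous contraction of zero or more disjoint
free occurrences of active redexes, and $\pi \prl_i \pi'$ when all these
occurrences lie in components.
\end{definition}

\begin{proposition}\label{stable}
Suppose that two terms have the same shape and that their corresponding
components are related by $\approx$. If one has an active head redex, then
so has the other.
\end{proposition}

\begin{proof}
The contractum of $\kappa[\rho_1, \ldots, \rho_n]\,\pi_1$ is obtained by
inserting copies of $\rho_1, \ldots, \rho_n, \pi_1$ at disjoint free
occurrences of a term that depends only on $\kappa$. Thus the two head
redexes are related by $\approx$, and so are their contracta. \qed
\end{proof}

The relation $\rhd$ is deterministic. When the $\rhd$-sequence issued from
$\pi$ is finite, we write $n(\pi)$ for its length and $\pi{\downarrow}$ for
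its last term.

\begin{proposition}\label{lockstep}
If $\pi \prl \pi'$, then $\pi{\downarrow}$ exists if and only if
$\pi'{\downarrow}$ does. In this case, $\pi{\downarrow} \prl_i
\pi'{\downarrow}$ and $n(\pi') \leq n(\pi) \leq 2\,n(\pi') + 1$.
\end{proposition}

\begin{proof}
There is a term $\rho$ such that $\pi$ reduces to $\rho$ in at most one
$\rhd$-step and $\rho \prl_i \pi'$. If the head redex is not contracted, we
take $\rho = \pi$. Otherwise we contract it first. The other occurrences
lie in the remaining arguments, and these are components of the result.

By Proposition \ref{stable}, there are now two cases. In the first, neither
$\rho$ nor $\pi'$ has an active head redex, and both sequences stop. In the
second, $\rho \rhd \rho_1$ and $\pi' \rhd \pi'_1$. Then $\rho_1 \prl
\pi'_1$, because the copies of the components of $\rho$ occupy disjoint
free occurrences of $\rho_1$, and we repeat the argument with these two
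terms. Each complete round uses one or two steps of the first sequence and
exactly one of the second. \qed
\end{proof}

The elements of $E$ are active, so $\approx$ is the equivalence relation
generated by $\prl$. This gives the following corollary.

\begin{proposition}\label{invariant}
If $\pi \approx \pi'$ and $\pi{\downarrow}$ exists, then $\pi'{\downarrow}$
exists. These two terms have the same shape, and their corresponding
components are related by $\approx$.
\end{proposition}

\subsection{Traps}

\begin{definition}[Trap]
A class $D$ of $\approx$ is a {\em trap} if each of its elements has an
active head redex or a component in $D$.
\end{definition}

\begin{proposition}\label{trap}
Let $D$ be a trap and $G$ be the set of terms that have no free subterm in
$D$. Then $G$ is inductive and finite-state.
\end{proposition}

\begin{proof}
Notice that $G$ is closed under free subterms. In each of the three
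conditions, let $\tau$ be the term that must be shown to be in $G$. Its
components are in $G$. In condition 1, this is the hypothesis. In
condition~2, they are free subterms of $(\beta/\alpha)\pi$. In condition 3,
each of them is $\rho$ or a free subterm of $\tau' =
((\rho/\alpha)\pi)\,\pi_1 \ldots \pi_k$.

It remains to check that no prefix of $\tau$ is in $D$. Such a prefix has
no component in $D$, so it has an active head redex. This can happen only
in condition 3, where the prefix is $(\lambda\alpha\,\pi)\,\rho\,\pi_1
\ldots \pi_j$. But then $((\rho/\alpha)\pi)\,\pi_1 \ldots \pi_j$ is in $D$
as well, and it is a free subterm of $\tau'$, which is in $G$. This is a
contradiction. So $G$ is inductive.

Let $\Pi$ be the finite set of the free subterms of the generating
equations and of one chosen element of $D$. Let $U$ be the union of the
classes that meet $\Pi$. The property ``all free subterms of $\tau$ are in
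$U$'' holds on $\Pi$. It is preserved when one side of an equation is
replaced with the other, since each free subterm of the new term is in
$\Pi$ or is related by $\approx$ to a free subterm of the old one. Hence
$U$ is closed under free subterms.

Let $q(\pi)$ be the class of $\pi$ if $\pi \in U$, and $\infty$ otherwise.
Then $q(\pi\,\rho)$ is determined by $q(\pi)$ and $q(\rho)$: it is $\infty$
if one of them is, and otherwise we use the fact that $\approx$ is a
congruence. Moreover, $\pi\,\rho \in G$ if and only if $\pi \in G$, $\rho
\in G$ and $q(\pi\,\rho) \neq D$. So we can define $\pi \sim \pi'$ to mean
that $q(\pi) = q(\pi')$ and that $G$ contains both terms or neither. \qed
\end{proof}

\begin{theorem}[No loops]\label{noloop}
Let $\pi$ be a proof in a finitely super-consistent theory. Then
\begin{enumerate}
\item $\pi$ does not reduce to itself in one or more weak steps,
\item $\pi$ is not weakly convertible to $\alpha\,\pi$, for any variable
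  $\alpha$.
\end{enumerate}
In particular, in no context is there a proof $Y$ of $(A \Rightarrow A)
\Rightarrow A$ such that $Y\,\alpha$ is weakly convertible to
$\alpha\,(Y\,\alpha)$ for a fresh $\alpha$.
\end{theorem}

\begin{proof}
By Theorem \ref{induction} and Proposition \ref{trap}, no proof belongs to
a trap. So it suffices, in each case, to choose $E$ such that the class $D$
of a counter-example is a trap.

For 1, take a counter-example $\pi$ of minimal size, and let $E$ be the set
of redexes contracted in its cycle. If every step took place in a
component, the shape would be constant and some component of $\pi$ would
have a non-empty cycle. This component is a smaller proof, so some step is
in fact a $\rhd$-step. If $\pi{\downarrow}$ existed, then by Proposition
\ref{lockstep} the number $n$ would never increase along the cycle, and it
would decrease at this step. So $\pi{\downarrow}$ does not exist. By
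Proposition \ref{invariant}, every element of $D$ has an active head redex.

For 2, let $E$ be the set of redexes used in the conversion. We have
$(\alpha\,\pi){\downarrow} = \alpha\,\pi$. Let $\rho$ be an element of $D$
with no active head redex. Then $\rho = \rho{\downarrow}$ and, by
Proposition \ref{invariant}, $\rho = \alpha\,\rho_1$ with $\rho_1 \approx
\pi$. So $\rho$ has a component in $D$. \qed
\end{proof}

\subsection{A finitistic proof}

Derivations are finite objects, provided each use of the congruence comes
with a rewrite sequence that justifies it. Thus, for a fixed effectively
presented theory, the conclusion of Theorem \ref{noloop} is a $\Pi^0_1$
sentence.

\begin{theorem}\label{pra}
Primitive recursive arithmetic proves the conclusion of Theorem
\ref{noloop} for simple type theory and for System $F_\omega$.
\end{theorem}

\begin{proof}
Arithmetic with $\Sigma^0_1$-induction, or equivalently
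$\Pi^0_1$-induction, is conservative over primitive recursive arithmetic
for $\Pi^0_2$ sentences \cite{Parsons}. So we check that our proof can be
carried out in this theory.

The relation $\approx$ is decided by congruence closure \cite{NelsonOppen},
which is primitive recursive uniformly in $E$ and provably correct. Hence
so are $\rhd$, $\prl$, $q$ and membership in $G$. Proposition
\ref{lockstep} is an induction on the length of a given finite sequence,
with explicit bounds. Proposition \ref{invariant} and the closure of $U$
are $\Sigma^0_1$-inductions on the length of a conversion. The minimal
counter-example is given by the $\Sigma^0_1$ least number principle.

The inhabited classes of $\sim$ form a bounded $\Sigma^0_1$ set, which is
therefore coded by a number. We represent truth values as sets of such
classes. The sets $\{s\}^\perp$ are obtained by closing $\{G\}$ under the
finitely many maps $a \mapsto \{\pi \mid \pi\,\rho \in a\}$, for $\rho \in
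G$. Then $\calB_G$ and its operations are computed by finite searches.

In the model of Proposition \ref{stt}, the domain $\calM_T$ is a finite set
computed by primitive recursion on $T$, and denotations are primitive
recursive. Their invariance under rewriting is proved by induction on the
rewrite sequence. Finally, for a given derivation, Proposition
\ref{adequacy} states that a primitive recursive condition holds for all
finite $\phi$ and $\sigma$. Its proof is therefore a $\Pi^0_1$-induction.
\qed
\end{proof}

\section{Finite algebras do not give normalization}

We now show that ``finite-state'' cannot be dropped from Theorem
\ref{induction}. We use a form of Yablo's paradox \cite{Yablo} that stops
when a given machine halts.

Let $e$ be a Turing machine. Let $h$ be the primitive recursive function
such that $h(n) = 1$ if $e$ halts within $n$ steps on the empty input, and
$h(n) = 0$ otherwise. We use the abbreviations
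$$\begin{array}{rcl}
t = u & \quad\mbox{for}\quad &
  \forall X\,(\varepsilon(X\,t) \Rightarrow \varepsilon(X\,u))\\
N(t) & \mbox{for} &
  \forall X\,(\varepsilon(X\,0) \Rightarrow
  \forall z\,(\varepsilon(X\,z) \Rightarrow \varepsilon(X\,(s\,z)))
  \Rightarrow \varepsilon(X\,t))\\
Z(t) & \mbox{for} & m\,(h\,t)\,t = 0\\
P(t) & \mbox{for} &
  N(t) \Rightarrow \varepsilon(g\,(h\,t)\,t) \Rightarrow Z(t)\\
C(t) & \mbox{for} & \forall x\ P(p\,x\,t)
\end{array}$$

\begin{definition}[The theory $\Theta_e$]
Extend simple type theory with constants $0$ and $s$ for zero and successor
on the sort $\iota$. Add constants for $h$ and for the functions used in
its primitive recursive definition, with their defining equations as rules.
Add constants $p$ and $m$ of sort $\iota \to \iota \to \iota$ and $g$ of
sort $\iota \to \iota \to o$, with the rules
$$\begin{array}{rclcrcl}
p\,0\,y & \lra & y & \qquad & p\,(s\,x)\,y & \lra & p\,x\,(s\,y)\\
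m\,0\,y & \lra & m\,(h\,(s\,y))\,(s\,y) & & m\,(s\,x)\,y & \lra & 0\\
\varepsilon(g\,0\,y) & \lra & C(s\,y)
\end{array}$$
\end{definition}

This theory has no axioms. Its rules are left-linear and have no critical
pairs, so they are confluent \cite{KOR}.

\begin{proposition}\label{halts}
If $e$ halts, then $\Theta_e$ is super-consistent.
\end{proposition}

\begin{proof}
Let $\calB$ be a full algebra. Build the model of Proposition \ref{stt},
but with $\calM_\iota = \mathbb N$. Give the arithmetical constants their
usual meaning, and interpret $p$ by addition and $m$ by the constant $0$.
Let $\hat{g}(k)(n) = \tilde{\top}$ for $k > 0$. It remains to satisfy
$$\hat{g}(0)(n) = \tfa\,\{\den{P(y)}_{\langle y,u \rangle} \mid u > n\}$$
Let $T$ be the halting time. The right-hand side depends on $\hat{g}(0)(u)$
only for $n < u < T$. So this equation defines $\hat{g}(0)(n)$ directly for
$n \geq T - 1$, and then by descending induction for the other values of
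$n$. \qed
\end{proof}

\begin{proposition}\label{provable}
For every $e$, the formula $Z(0)$ is provable in $\Theta_e$.
\end{proposition}

\begin{proof}
As usual in simple type theory, $N$ satisfies induction and is preserved by
primitive recursive functions. So, under the hypothesis $N(y)$, we may
reason by cases on $h\,y = 0$ and $h\,y = s\,x$. In the second case $Z(y)$
holds, by the rule for $m\,(s\,x)\,y$. Notice also that $C(y)$ implies both
$P(y)$ and $C(s\,y)$, by the rules for $p$.

We first prove $N(y) \Rightarrow C(y) \Rightarrow Z(y)$. We may assume
$h\,y = 0$. From $C(y)$ we get $C(s\,y)$, which is congruent to
$\varepsilon(g\,0\,y)$, and hence $\varepsilon(g\,(h\,y)\,y)$. Then $P(y)$
gives $Z(y)$.

We now prove $P(y)$. Assume $N(y)$ and $\varepsilon(g\,(h\,y)\,y)$. Again
we may assume $h\,y = 0$, so we have $C(s\,y)$. The previous paragraph
gives $Z(s\,y)$, which is congruent to $m\,0\,y = 0$. Hence $Z(y)$.

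Thus $\forall y\,P(y)$ is provable. So is $C(0)$, and therefore so is
$Z(0)$. \qed
\end{proof}

\begin{proposition}\label{nocutfree}
If $e$ does not halt, then $Z(0)$ has no cut free derivation in $\Theta_e$.
\end{proposition}

\begin{proof}
Let $t$ be the term $m\,(h\,0)\,0$. A cut free derivation of $Z(0)$ ends
with two introductions, applied to a cut free derivation of
$\varepsilon(X\,0)$ from $\varepsilon(X\,t)$, where $X$ is a variable. By
confluence, these two atoms are not congruent to any non-atomic formula. So
this derivation contains neither an introduction nor an elimination, and
the two atoms are congruent. By confluence again, $t \equiv 0$.

Now interpret terms in the full hierarchy of functions over $\mathbb N$ and
$\{0,1\}$, with $\hat{m}(0)(n) = 1$ and $\hat{m}(k)(n) = 0$ for $k > 0$.
Since $h$ is identically zero, all the rules on terms are valid. But $t$
denotes $1$, a contradiction. \qed
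\end{proof}

\begin{theorem}
There is an extension of simple type theory with finitely many rewrite
rules that is finitely super-consistent and does not have the cut
elimination property. In particular, it does not have the strong
normalization property.
\end{theorem}

\begin{proof}
Let $W$ be the set of machines $e$ such that $\Theta_e$ is not finitely
super-consistent. By Proposition \ref{pi1}, $W$ is recursively enumerable.
By Proposition \ref{halts}, it contains only machines that do not halt. The
set of all such machines is not recursively enumerable, so one of them,
$e$, is outside $W$. The theory $\Theta_e$ is finitely super-consistent,
and we conclude with Propositions \ref{provable} and \ref{nocutfree}. \qed
\end{proof}

\section{Conclusion}

The size of the algebras in which a theory has models controls how much
induction is available on its proofs. With all algebras, Proposition
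\ref{adequacy} applies to every inductive set, and gives strong
normalization. With finite algebras, it applies to the finite-state sets.
This is strictly less, but it excludes weak cycles and weak fixed point
combinators, and for simple type theory it requires only primitive
recursive arithmetic.

It remains to know whether Theorem \ref{pra} extends to unrestricted
$\beta$-reduction. A redex that contains a bound variable may have
infinitely many relevant instances, so the proof of Proposition \ref{trap}
no longer gives finitely many states. One could look for infinite algebras
in which models can still be built by weak means.

\end{document}
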